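\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\p{\partial}
\def\E{\mathscr E}
\def\cL{\mathcal L}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}

\title[A short proof for the Lorentzian Calder\'on problem]
{A short proof of uniqueness in the Lorentzian Calder\'on problem
near the Minkowski geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexakis, Feizmohammadi and Oksanen proved that the Dirichlet-to-Neumann
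map determines the potential in a wave equation on small perturbations of
simple Lorentzian manifolds with nonpositive null sectional curvature. We
give a short, self-contained proof. The curvature bound is used only for
the unperturbed metric, and only to continue a wave from the boundary to
one time slice. Two potentials with the same data are then shown to agree
by an energy estimate near the first null cone that touches the support of
their difference. The proof needs no exact controllability, no Gaussian
beams, and no stability of the geometric hypotheses. It allows
perturbations that are small only in $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $M_0$ be a compact connected $n$-dimensional manifold with smooth
nonempty boundary, let $T>0$, and consider
\begin{equation}\label{cyl}
M=[-T,T]\times M_0,\qquad g=c(t,x)\left(-dt^2+g_0(t,x)\right),
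\end{equation}
where the function $c>0$ and the Riemannian metrics $g_0(t,\cdot)$ are
smooth in all variables. Write $\Sigma=(-T,T)\times\p M_0$ for the lateral
boundary and $S_s=\{s\}\times M_0$ for the time slices. A perturbation of
$g$ need not have the form \eqref{cyl}, so we call a smooth Lorentzian
metric \emph{admissible} if $\p_t$ is timelike and the slices are
spacelike. All smooth metrics uniformly close to $g$ are admissible.

Given an admissible metric and $V\in C^\infty(M)$, put $\Box=-\dive\nabla$
and consider
\begin{equation}\label{ibvp}
(\Box+V)u=0\ \text{on }M,\qquad u=f\ \text{on }\Sigma,\qquad
u=\p_tu=0\ \text{on }S_{-T}.
\end{equation}
The Dirichlet-to-Neumann map is $\Lambda_Vf=\p_\nu u|_\Sigma$, with $\nu$
the outward unit normal. The Lorentzian Calder\'on problem asks whether
$\Lambda_V$ determines $V$. Although $\Lambda_V$ is defined on
$H^1_0(\Sigma)$, we use it only on $C_c^\infty(\Sigma)$. Recall that a
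smooth source and smooth Dirichlet data, both vanishing near the initial
slice, produce a unique smooth solution vanishing near that slice
\cite[Theorem 24.1.1]{Ho3}.

\subsection{Obstruction to uniqueness}
The notation $p\ll q$ means that a future pointing piecewise smooth
timelike path leads from $p$ to $q$. The notation $p\le q$ means that a
causal one does, or that $p=q$. The corresponding futures and pasts are
$I^\pm$ and $J^\pm$, and
\[
\E_p=M\setminus\left(J^+(p)\cup J^-(p)\right).
\]
Since $t$ is strictly monotone on causal paths, $\E_p$ contains the slice
through $p$, apart from $p$ itself. Finite speed of propagation limits the
recovery of $V$ to the closure of
\[
\mathscr R=I^+(\Sigma)\cap I^-(\Sigma).
\]
A condition on the set where two potentials may differ is therefore needed.

\subsection{Main results}
Let $K\subset M$ be compact, and let
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $g$. The
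following hypotheses on $(M,g)$ and $K$ come from \cite{AFO2}.
\begin{enumerate}
\item[(H1)] $g(R(N,v)v,N)\le0$ whenever $N$ is null, $v$ is spacelike and
$g(N,v)=0$.
\item[(H2)] A null geodesic segment is the only causal path between its
endpoints. For each $p\in M$, the map $\exp_p$ takes the spacelike vectors
in its domain diffeomorphically onto $\E_p$.
\item[(H3)] The sets $\E_q$, $q\in K$, do not meet $S_{\pm T}$. There is
$p_0\in M^{\rm int}\cap J^-(K)$ such that $\E_{p_0}$ meets neither
$S_{\pm T}$ nor any $\E_q$ with $q\in K$.
\end{enumerate}
The domain of $\exp_p$ consists of the vectors whose geodesics stay in $M$
up to parameter $1$. As in \cite{AFO2}, the diffeomorphism in (H2) is
understood to be onto a relatively open subset of $M$, with inverse smooth
up to the boundary.

\begin{theorem}\label{thm_main}
Let $(M,g)$ be as in \eqref{cyl}, assume (H1)--(H3), and let
$V_1,V_2\in C^\infty(M)$ agree outside $K$. Let $\tilde g$ be a smooth
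metric in a sufficiently small $C^1(M)$-neighborhood of $g$. If
$\Lambda_{V_1}=\Lambda_{V_2}$ on $(M,\tilde g)$, then $V_1=V_2$ on $M$.
If $K\subset\mathscr R$ for the metric $g$, the neighborhood depends only
on $g$ and $K$.
\end{theorem}

With $K=\supp V_1\cup\supp V_2$, this contains the theorem of Alexakis,
Feizmohammadi and Oksanen \cite[Theorem 1.1]{AFO2}. There the perturbation
is small in $C^2$, and a fourth hypothesis restricts the contact of null
geodesics with the boundary.

We will see that (H3) places the interior of $K$ in $\mathscr R$. In the
borderline case $K\not\subset\mathscr R$, a neighborhood that works for all
potentials need not exist. For example, in the Minkowski cylinder over the
unit ball, $K=\{T-2\le t\le T-1-|x|\}$ satisfies (H3) for large $T$. Any
reduction of the wave speed cuts off a neighborhood of its tip from
$\Sigma$.

The Minkowski metric over a convex domain satisfies (H1) and (H2), which
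gives the following.

\begin{corollary}
Let $\Omega\subset\R^n$ be a compact convex domain with smooth boundary,
let $V_1,V_2\in C_c^\infty(\R\times\Omega)$, and let $T$ be large. For every
smooth metric on $[-T,T]\times\Omega$ that is close enough to the Minkowski
metric in $C^1$, the equality $\Lambda_{V_1}=\Lambda_{V_2}$ implies
$V_1=V_2$.
\end{corollary}

The proof has two independent parts. They are linked by the following
property of an admissible metric, a potential $V_2$, a compact set $K$ and
a time $t_0\in(-T,T)$.
\begin{enumerate}
\item[(U)] The slice $S_{t_0}$ does not meet $K$. Every $w\in C^\infty(M)$
with $(\Box+V_2)w=0$ on $M\setminus K$ and $w=\p_\nu w=0$ on $\Sigma$
vanishes near $S_{t_0}$.
\end{enumerate}

\begin{theorem}\label{thm_uc}
Assume (H1)--(H3). There are $t_0$ and a $C^1(M)$-neighborhood of $g$,
depending only on $g$ and $K$, such that (U) holds for all smooth metrics
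in this neighborhood and all $V_2\in C^\infty(M)$.
\end{theorem}

\begin{theorem}\label{thm_rec}
Let $h$ be any admissible metric, let $V_1,V_2\in C^\infty(M)$ agree
outside a compact set $K$, and assume (U). If
$\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$ on the set $\mathscr R$
defined by $h$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The two theorems give $V_1=V_2$ on the set $\widetilde{\mathscr R}$ defined
by $\tilde g$. A timelike path stays timelike under small changes of its
endpoint and of the metric. Hence a given compact subset of $\mathscr R$
lies in $\widetilde{\mathscr R}$ once $\tilde g$ is close to $g$. This
settles the case $K\subset\mathscr R$.

In general, suppose that $V_1(p)\ne V_2(p)$ at some $p\in M^{\rm int}$. A
point $p'$ slightly above $p$ belongs to $K$, so (H3) gives
$p\ll p'\le(T,x)$ for $x\in\p M_0$. In an extension of $(M,g)$ without
boundary, it follows that $p\ll(T-\epsilon,x)$ for small $\epsilon>0$.
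Stopping the path when it first meets $\Sigma$, we get $p\in I^-(\Sigma)$.
Likewise $p\in I^+(\Sigma)$. Thus $p\in\widetilde{\mathscr R}$, and so
$\Lambda_{V_1}\ne\Lambda_{V_2}$, for all $\tilde g$ close to $g$.
\end{proof}

\subsection{Previous literature}
Coefficients that are independent of time, or analytic in it, can be
treated by Belishev's Boundary Control method and Tataru's unique
continuation theorem \cite{Bel,Ta,Es}. Smooth time-dependent potentials in
the Minkowski geometry were recovered by Stefanov \cite{St} through the
light ray transform. Metrics without analytic features were first handled
by Alexakis, Feizmohammadi and Oksanen \cite{AFO1,AFO2}.

Their proof establishes unique continuation to the whole of $\E_p$, for the
perturbed metric and at every point $p$ where the potential is sought. This
involves a conformal change that makes (H1) strict, the stability of the
strict bound and of (H2), and a Riccati comparison. The potential is then
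found as in \cite[Sections 6--7]{AFO1}. That step uses exact
controllability in rough Sobolev spaces, based on \cite{BLR}, together with
waves that focus at a point and Gaussian beams. Gomes and Oksanen \cite{GO}
follow the same route on vector bundles. Jena and Shao \cite{JS} give
another proof of the unique continuation step when the curvature is small.

Property (U) is much weaker than unique continuation to all of $\E_p$. It
follows from pseudo-convexity on compact sets, which is an open condition,
so the perturbation needs no separate analysis.
Proposition~\ref{prop_hess} is the non-strict form of the comparison in
\cite{AFO2}, and we prove it by adapting their first contact argument. The
null convex function $e^{\lambda t}$ also appears in \cite{AFO2}. The
squared distance is corrected by a convex function of time in \cite{JS},
and the use of two base points goes back at least to Shao \cite{Sh}.

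The work closest to Theorem~\ref{thm_rec} is that of Filippas and Oksanen
\cite{FO}. They obtain uniqueness and Lipschitz stability without a
curvature bound, for potentials supported in the interior of a spacetime
domain. They assume that a causal diamond containing the domain is smoothly
foliated by null cones, away from the curve of vertices. Their data are
Cauchy data on the entire boundary, which here would include $S_{\pm T}$,
so their theorem does not contain Theorem~\ref{thm_main}. We take from
\cite{FO} the waves in Lemma~\ref{lem_wave} and the idea of reading the
potential from a transport equation on the wave front. Earlier uses of that
idea include \cite{RS,KRS,ORS}.

We add two observations. First, when the waves are run backward in time,
(U) supplies the missing data (Lemma~\ref{lem_green}). Second, only cones
near the first one to touch $\supp(V_1-V_2)$ matter, and a small shift of
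the vertex makes them smooth where they are needed (Lemma~\ref{lem_cone}).
This removes the foliation hypothesis. The shift is a Lorentzian version of
Calabi's trick \cite{Ca}, applied to an earliest arrival time function of
the kind used in \cite{KLU}.

No result of the papers just discussed is used below. Beyond basic
Lorentzian geometry and the well-posedness of wave equations, we rely on
Birkhoff's recurrence theorem and H\"ormander's local uniqueness theorem.
The optimal unique continuation theorem \cite[Theorem 1.3]{AFO2} is
bypassed, and we do not reprove it.

\section{Comparison result for the unperturbed metric}

In this section the metric is $g$, and (H1)--(H2) hold.

\begin{lemma}\label{lem_cpt}
The set $\mathcal C$ of vectors $v\in TM$ in the domain of $\exp$ with
$g(v,v)\ge0$ is compact.
\end{lemma}

\begin{proof}
Measure lengths with an auxiliary Riemannian metric. By the geodesic
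equation, the speed along a geodesic segment of length $\ell$ varies at
most by a factor $e^{C\ell}$. It therefore suffices to bound the lengths of
the null and spacelike geodesics in $M$.

Suppose that they are unbounded, and parametrize geodesics by length.
Taking a limit at midpoints shows that the non-timelike unit vectors whose
geodesics never leave $M$ form a nonempty compact invariant set. By
Birkhoff's theorem, a continuous flow on a nonempty compact metric space
has a recurrent point. Hence one of these geodesics satisfies
$\gamma(s_k+1)\to\gamma(1)$ for some $s_k\to\infty$. If $\gamma$ is null,
this contradicts the strict monotonicity of $t\circ\gamma$. If $\gamma$ is
spacelike, it contradicts the continuity of $\exp_{\gamma(0)}^{-1}$ at
$\gamma(1)$.
\end{proof}

For $p\in M^{\rm int}$, define $\sigma=\sigma_p\in C^\infty(\E_p)$ by
$\sigma(\exp_pv)=\frac12g(v,v)$. By Lemma~\ref{lem_cpt}, the set
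$\{\sigma\ge\kappa\}$ is compact for each $\kappa>0$. By the Gauss lemma,
$\nabla\sigma=s\dot\gamma(s)$ along $\gamma(s)=\exp_p(sv)$. In particular
$\nabla\sigma$ is spacelike.

\begin{proposition}\label{prop_hess}
On $\E_p$, we have $\Hess\sigma(N,N)\ge0$ for all null $N$ with
$N\sigma=0$.
\end{proposition}

\begin{proof}
We may assume $n\ge2$, as otherwise there is no such $N\ne0$. Put
$Y=\nabla\sigma$ and $A=\nabla Y-\mathrm{id}$. Then $A$ is symmetric, and
$\nabla_YY=Y$ gives $AY=0$. Differentiating $\nabla_YY=Y$ yields
$\nabla_YA+A+A^2+R(\cdot,Y)Y=0$. Along a spacelike geodesic
$\gamma(s)=\exp_p(sv)$, $0\le s\le1$, this reads
\begin{equation}\label{ric}
(sA)'=-A^2-s^2R(\cdot,\dot\gamma)\dot\gamma.
\end{equation}
Use a parallel orthonormal frame $e_0,\dots,e_{n-1}$, with $e_0$ timelike,
to identify $\dot\gamma^\perp$ with Minkowski space. Normal coordinates at
$p$ show that $A(s)=O(s)$.

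Let $N=e_0+\omega$, where $\omega$ ranges over the unit sphere in the span
of $e_1,\dots,e_{n-1}$. For $\epsilon,\mu>0$, the function
\[
Q(s,N)=s\ip{A(s)N,N}+\epsilon e^{\mu s}
\]
is positive at $s=0$. Suppose that it has a zero $(s,N)$, and take $s$
minimal. Then $\p_sQ\le0$ there, and $\omega$ minimizes $\ip{AN,N}$ on the
sphere. The latter fact gives $AN=\alpha e_0+\beta\omega$, with
$\alpha,\beta=O(s)$. Therefore
\[
\ip{AN,AN}=\beta^2-\alpha^2=(\alpha+\beta)\ip{AN,N}
\le Cs\,|\ip{AN,N}|=C\epsilon e^{\mu s},
\]
where $C$ depends only on $\gamma$. Now \eqref{ric} and (H1) give
$\p_sQ\ge(\mu-C)\epsilon e^{\mu s}$, a contradiction if $\mu>C$. So $Q>0$
for such $\mu$. Let $\epsilon\to0$, and note that
$\ip{AN,N}=\Hess\sigma(N,N)$ for null $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm_uc} via two pseudo-convex weights}

We first use (H3) to choose the slice.

\begin{lemma}\label{lem_two}
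Some slice $S_{t_0}$ contains distinct points $p_1,p_2\in M^{\rm int}$ such
that $\E_{p_1}$ and $\E_{p_2}$ do not meet $K\cup S_T\cup S_{-T}$.
\end{lemma}

\begin{proof}
Let $q\in K$. As $\E_{p_0}\cap\E_q=\emptyset$, we have $t(q)\ne t(p_0)$,
say $t(q)>t(p_0)$. Take two points $y_1\ne y_2$ of the future null cone of
$p_0$, on a slice just above $p_0$. They are limits of points of
$\E_{p_0}$, so they lie outside the open set $\E_q$. Thus
$p_0\le y_i\le q$, which gives two different causal paths from $p_0$ to
$q$. By (H2), no null or spacelike geodesic joins $p_0$ to $q$. Since
$\mathcal C$ and $K$ are compact, $\E_p\cap K=\emptyset$ for all $p$ near
$p_0$.

Let in addition $p_0\le p$. Then $S_{-T}\subset J^-(p_0)\subset J^-(p)$.
Some $q\in K$ is later than $p_0$, hence later than $p$, and so $p\le q$.
Therefore $S_T\subset J^+(q)\subset J^+(p)$. Any two such points $p$ on a
common slice will do.
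\end{proof}

\begin{remark}
One could also impose (H3) on $\supp V_1$ and $\supp V_2$ separately, each
with its own earlier base point. The lemma then still holds for their union
$K$. Take an earliest $q\in K$ and the base point $p_0$ of a support
containing it. It suffices to see that no null or spacelike geodesic from
$p_0$ reaches a point $y\in S_{t(q)}$. The case $y=q$ was excluded above.
If $y\ne q$, then by (H2) the points just below $y$ would lie in
$\E_{p_0}\cap\E_q$.
\end{remark}

Call a smooth real function $\psi$ \emph{strictly pseudo-convex} at $q$ if
$\nabla\psi(q)$ is spacelike and $\Hess\psi(N,N)>0$ for all null $N\ne0$ at
$q$ with $N\psi=0$. For such $\psi$, H\"ormander's theorem
\cite[Theorem 28.3.4]{Ho4} says the following, on a manifold without
boundary. If $V$ is smooth, $w\in H^2$ solves $(\Box+V)w=0$ near $q$, and
$w=0$ where $\psi>\psi(q)$, then $w=0$ near $q$.

\begin{proof}[Proof of Theorem~\ref{thm_uc}]
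The sets $\E_{p_1}$ and $\E_{p_2}$ cover $S_{t_0}$. Hence $S_{t_0}$ does
not meet $K$, and it is covered by the two sets $\{\sigma_{p_i}>2\kappa\}$
for some $\kappa>0$. Let $\sigma$ be either of the $\sigma_{p_i}$, and
consider the compact set $E=\{\sigma\ge\kappa\}$.

At each point of $E$, the null vectors with $Nt=1$ form a sphere. Since
$\nabla\sigma$ is spacelike, zero is a regular value of $N\mapsto N\sigma$
on this sphere. Proposition~\ref{prop_hess} and compactness thus give, for
these vectors,
\[
\Hess\sigma(N,N)\ge-C|N\sigma|.
\]
Put $\psi=\sigma+\epsilon e^{\lambda t}$ with $\epsilon,\lambda>0$. If also
$N\psi=0$, then $|N\sigma|=\epsilon\lambda e^{\lambda t}$, and
\[
\Hess\psi(N,N)\ge\epsilon\lambda e^{\lambda t}
\left(\lambda+\Hess t(N,N)-C\right).
\]
Fix $\lambda$ so large that this is positive. Then fix $\epsilon$ so small
that, on $E$, the gradient of $\psi$ is spacelike and
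$\psi<\sigma+\kappa$. Now $\psi$ is strictly pseudo-convex on $E$ for $g$.
As $E$ is compact, the same function is strictly pseudo-convex on $E$ for
every metric close to $g$ in $C^1$.

Take such a metric, let $w$ be as in (U), and suppose that $\supp w$ meets
$\{\sigma>2\kappa\}$. Let $q$ maximize $\psi$ on $E\cap\supp w$. Then
$\sigma(q)>\psi(q)-\kappa>\kappa$, so $E$ is a neighborhood of $q$ in $M$.
Also $q\notin K\cup S_{\pm T}$. If $q\in\Sigma$, extend $\psi$ and the
coefficients smoothly across $\Sigma$, and extend $w$ by zero. The result
is an $H^2$ solution near $q$, because the Cauchy data of $w$ vanish.
H\"ormander's theorem gives $q\notin\supp w$, a contradiction. Hence $w=0$
on both sets $\{\sigma_{p_i}>2\kappa\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm_rec} via a null cone touching the support}

Embed $M_0$ in a closed connected $n$-manifold $\hat M_0$, and put
$\hat M=\R\times\hat M_0$. Extend $V_1$ and $V_2$ smoothly, and write
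$P_j=\Box+V_j$. Admissibility is an open convex condition, so $h$ has an
admissible extension that is independent of $t$ for large $|t|$. Then
$(\hat M,h)$ is globally hyperbolic. From now on causal relations refer to
$\hat M$, and we use the following standard facts.
\begin{enumerate}
\item[(F1)] The relation $\ll$ is open and $\le$ is closed. Each of
$p\le q\ll r$ and $p\ll q\le r$ implies $p\ll r$. If $p\not\ll q$, any
causal path from $p$ to $q$ is a reparametrized null geodesic with no point
conjugate to $p$ before $q$. See \cite[Theorem 10.51 and Chapter 14]{ON}.
\item[(F2)] There are Green operators $G_j^\pm$, weakly continuous on
compactly supported distributions, with $P_jG_j^\pm F=G_j^\pm P_jF=F$ and
$\supp G_j^\pm F\subset J^\pm(\supp F)$. They map $H^s_{\rm comp}$
continuously to $H^{s+1}_{\rm loc}$. See \cite[Chapter 3]{BGP} and
\cite[Section 23.2]{Ho3}.
\end{enumerate}

\subsection{An identity for the Green operators}
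Let $z_j\in C^\infty(M)$ solve $P_jz_j=0$ and vanish near $S_T$. Green's
formula for $z_j$ and the solution of \eqref{ibvp} gives
\begin{equation}\label{adj}
\int_\Sigma f\,\p_\nu z_j=\int_\Sigma z_j\,\Lambda_{V_j}f,
\qquad f\in C_c^\infty(\Sigma).
\end{equation}
So $z_1=z_2$ on $\Sigma$ implies $\p_\nu z_1=\p_\nu z_2$. In particular the
hypotheses are invariant under time reversal, and it suffices to prove
$V_1=V_2$ on $M\cap I^-(\Sigma)\cap\{t>t_0\}$. Define
\[
V=(V_1-V_2)\,\mathbf 1_{M\cap\{t>t_0\}},\qquad K_+=\supp V.
\]
We assume that $K_+$ meets $I^-(\Sigma)$ and derive a contradiction. The
data and property (U) enter only through the next lemma.

\begin{lemma}\label{lem_green}
If $z\in C^\infty(M)$ solves $P_1z=0$ and vanishes near $S_T$, then
$G_2^+(Vz)=G_2^-(Vz)$.
\end{lemma}

\begin{proof}
Solve $P_2w=(V_1-V_2)z$ on $M$, with $w=0$ on $\Sigma$ and near $S_T$. Then
$P_2(z+w)=0$, so $\p_\nu w=0$ on $\Sigma$ by \eqref{adj}. By (U), $w$
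vanishes near $S_{t_0}$. Hence the compactly supported function
$w_+=w\,\mathbf 1_{M\cap\{t>t_0\}}$ solves $P_2w_+=Vz$ on $\hat M$. Both
sides of the identity equal $w_+$.
\end{proof}

\subsection{The first null cone to meet the support}
Let $D=(-\infty,T)\times(\hat M_0\setminus M_0)$.

\begin{lemma}\label{lem_cone}
There are a continuous function $\rho:\hat M\to\R$ and a compact null
geodesic segment $\gamma$, with future endpoint in $D$, such that:
\begin{enumerate}
\item[(i)] $q\le q'$ implies $\rho(q)\le\rho(q')$, and $q\ll q'$ implies
$\rho(q)<\rho(q')$;
\item[(ii)] $\rho\ge0$ on $K_+$, and $K_+\cap\{\rho=0\}$ is a nonempty
subset of $\gamma$;
\item[(iii)] near $\gamma$, the function $\rho$ is smooth with nonzero null
gradient, and this gradient is tangent to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $I^+(K_+)$ meets $\Sigma$, so it contains a point of $D$. On
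the vertical line through that point, let $b^*$ be the lowest point of the
closed set $J^+(K_+)$. Then $b^*\in D\setminus I^+(K_+)$. By (F1), a null
geodesic $\beta$ runs from $K_+$ to $b^*$. Extend it maximally to the past,
and choose $b\in D$ on $\beta$ shortly before $b^*$. Let $b_\tau$ be the
translate of $b$ by $\tau$ in time, and put
\[
\rho(q)=\min\{\tau: q\le b_\tau\}.
\]
By (F1), the set $\{\rho\le\tau\}=J^-(b_\tau)$ is closed and
$\{\rho<\tau\}=I^-(b_\tau)$ is open. So $\rho$ is continuous and satisfies
(i).

Let $q\in J^+(K_+)\cap J^-(b)$, $q\ne b$. Then $q\not\ll b^*$, and hence
$\rho(q)=0$. Prolong any causal path from $q$ to $b$ along $\beta$ to
$b^*$, and apply (F1). This shows that $q$ lies on $\beta$, that $\beta$ is
the only causal path from $q$ to $b$, and that $q$ and $b$ are not
conjugate along it. Let $\gamma$ be the segment of $\beta$ from the
earliest point of $K_+\cap J^-(b)$ to a point of $D$ just before $b$. Then
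(ii) holds, and the preceding conclusions apply to every $q\in\gamma$.

Fix $q\in\gamma$, and write $q=\exp_b\xi_0$ along $\beta$. As $q$ and $b$
are not conjugate, the equation $\exp_{b_\tau}\xi=q'$ has a unique solution
$\xi$ near $\xi_0$, depending smoothly on $(\tau,q')$ near $(0,q)$. Put
$\Theta(\tau,q')=\frac12h(\xi,\xi)$. By the first variation formula,
$\p_\tau\Theta=-h(\xi,\p_t)\ne0$, and the gradient of $\Theta$ in $q'$ is
the final velocity of the geodesic. On the other hand, (F1) shows that a
null geodesic joins $b_{\rho(q')}$ to $q'$. As $q'\to q$, it converges to
the segment of $\beta$ between $b$ and $q$, since no other causal path
joins these points. Thus $\Theta(\rho(q'),q')=0$ near $q$, and (iii)
follows from the implicit function theorem.
\end{proof}

\subsection{Waves concentrated on a null cone}
Near $\gamma$, put $L=\nabla\rho$ and $\cL=2L+\dive L$. The field $L$ is
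null, and past pointing by (i). For smooth $a$ and a function $\theta$ of
one variable, we therefore have
\begin{equation}\label{prod}
P_j\big(a\,\theta(\rho)\big)=(P_ja)\,\theta(\rho)-(\cL a)\,\theta'(\rho).
\end{equation}
Write $\delta_\tau=\delta(\rho-\tau)$ for the surface measure on
$\{\rho=\tau\}$ given by the coarea formula. Constants below do not depend
on $\tau$.

\begin{lemma}\label{lem_wave}
There are $\tau_1>0$, a relatively compact open set
$O\supset K_+\cap\{\rho\le\tau_1\}$, and a function $a$ with the following
properties. Near $\overline O$, both $\rho$ and $a$ are smooth, $L$ is
nonzero and null, and $a>0$. For each $\tau\in(0,\tau_1)$ there is
$v\in L^\infty(O)$, with $|v|\le C$ and $v=0$ on $\{\rho>\tau\}$, such that
\[
F=Va\,\delta_\tau+Vv\qquad\text{satisfies}\qquad G_2^+F=G_2^-F.
\]
\end{lemma}

\begin{proof}
Choose a flow box for $L$ around $\gamma$. It starts from a small disc
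slightly later than $\gamma$ and ends at a time $t_1$ slightly earlier than
$\gamma$. Let $\chi\in C_c^\infty(D)$ be nonnegative, supported inside the
box, and positive at the future endpoint of $\gamma$. Put $m=n+2$, and
solve the transport equations
\[
\cL a_0=\chi,\qquad \cL a_{k+1}=-P_1a_k\quad(0\le k<m)
\]
with zero data on the disc. The $a_k$ vanish near the disc and near the
side of the box, so they extend by zero to smooth functions on
$\{t\ge t_1\}$. The function $a=a_0$ is positive on $\gamma$. Take a
neighborhood $O\Subset\{a>0,\ t_1<t<T\}$ of $\gamma$. By (ii) and
compactness, $K_+\cap\{\rho\le\tau_1\}\subset O$ for small $\tau_1>0$.

Let $\theta_0\in C_c^\infty((0,\tau))$ be nonnegative with integral one,
and put $\theta_{k+1}(s)=\int_s^\infty\theta_k$. For $k\ge1$, the function
$\theta_k$ is locally bounded in $C^{k-1}$, uniformly in $\theta_0$. The
smooth function
\[
z=-G_1^-\big(\chi\,\theta_0'(\rho)\big)
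\]
satisfies the hypotheses of Lemma~\ref{lem_green}, and it is supported in
$\{\rho\le\tau\}$ by (i). By \eqref{prod}, on $\{t>t_1\}$ we have
\[
P_1\Big(z-\sum_{k=0}^ma_k\,\theta_k(\rho)\Big)=-(P_1a_m)\,\theta_m(\rho).
\]
The function in parentheses vanishes for $t\ge T$. By (F2) it is uniformly
bounded in $H^m$ near $\overline O$, and hence in $L^\infty(O)$. Thus
$z=a\,\theta_0(\rho)+v$ on $O$, where $|v|\le C$ and $v=0$ on
$\{\rho>\tau\}$.

Now let $\theta_0$ concentrate at $\tau$, and pass to a subsequence along
which $v$ converges weak-$*$ in $L^\infty(O)$. Since $\p_t\rho>0$, we may
use $(\rho,x)$ as coordinates on $O$. There $V$ is bounded, and continuous
in $\rho$ for each $x$, so $Va\,\theta_0(\rho)\to Va\,\delta_\tau$. All the
functions $Vz$ are supported in $K_+\cap\{\rho\le\tau\}\subset O$. Hence
$Vz\to F$, and the identity of Lemma~\ref{lem_green} passes to the limit.
\end{proof}

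\subsection{The energy estimate}
The last ingredient is the usual bound for the energy flux through a null
hypersurface.

\begin{lemma}\label{lem_flux}
Let $\Phi\in L^2(O)$, extended by zero, and let $W=G_2^+\Phi$. Then $\cL W$
has a trace on $O\cap\{\rho=\tau\}$, and
\[
P_2\big(\mathbf 1_{\{\rho<\tau\}}W\big)
=\mathbf 1_{\{\rho<\tau\}}\Phi+(\cL W)\,\delta_\tau\ \text{ on }O,
\qquad
\int_O|\cL W|^2\,\delta_\tau\le C\|\Phi\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
By density we may take $\Phi\in C_c^\infty(O)$; the estimate then defines
the trace in general. The identity is \eqref{prod} for a step function
$\theta$. For the estimate, consider
\[
X=\operatorname{Re}\big(\overline{LW}\,\nabla W\big)
-\tfrac12h(\nabla W,\nabla\overline W)\,L.
\]
Then $X\rho=|LW|^2$ and $|\dive X|\le C(|\Box W|^2+|dW|^2)$. Let
$\zeta\ge0$ be a cutoff equal to one on $O$ and supported near
$\overline O$. The divergence theorem and (F2) give
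\[
\int\zeta\,|LW|^2\,\delta_\tau=\int_{\{\rho<\tau\}}\dive(\zeta X)
\le C\|\Phi\|_{L^2}^2.
\]
The zeroth order term in $\cL W$ is bounded by the trace theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rec}]
Let $0<\tau<\tau_1$, take $F$ and $v$ from Lemma~\ref{lem_wave}, and put
$W=G_2^+(Vv)$. By the trace theorem $F\in H^{-1}_{\rm comp}$, so
$w=G_2^+F=G_2^-F$ belongs to $L^2_{\rm loc}$. By (i) and (F2), the function
$G_2^-F$ vanishes on $\{\rho>\tau\}$, while $G_2^+(Va\,\delta_\tau)$
vanishes on $\{\rho<\tau\}$. The set $\{\rho=\tau\}$ has measure zero, as
it meets each vertical line at most once. Consequently
\[
w=\mathbf 1_{\{\rho<\tau\}}W.
\]
Apply $P_2$ to both sides. Since $P_2w=Va\,\delta_\tau+Vv$,
Lemma~\ref{lem_flux} shows that $Va=\cL W$ on $O\cap\{\rho=\tau\}$. The
bounded function $e(\tau)=\int_O|V|^2\,\delta_\tau$ therefore satisfies
\[
e(\tau)\le C\|Vv\|_{L^2}^2\le C\int_{\{\rho<\tau\}}|V|^2
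=C\int_0^\tau e(s)\,ds,
\]
where the last step uses $\rho\ge0$ on $K_+$. Gr\"onwall's inequality gives
$e=0$ on $(0,\tau_1)$. So $V$ vanishes on the open set $\{\rho<\tau_1\}$.
By (ii) this set meets $K_+=\supp V$, which is the required contradiction.
\end{proof}

\end{document}
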